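\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\ls}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\Hp}{H^p_w}
\newcommand{\Ha}{H^{p,q,s}_w}
\newcommand{\Hf}{H^{p,q,s}_{w,\mathrm{fin}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

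\begin{document}

\title{\Large\bf A Short Proof of the Atomic Decomposition of\\
Weighted Anisotropic Product Hardy Spaces
\footnotetext{{\it 2020 Mathematics Subject Classification}. Primary 42B30;
Secondary 42B20, 42B25, 42B35.
\endgraf{\it Key words and phrases.} product Hardy space, expansive dilation,
Muckenhoupt weight, atom, Journ\'e's lemma, sublinear operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}\small
\noindent{\bf Abstract.}
Let $\vec A$ be a pair of expansive dilations, $w$ a product Muckenhoupt weight
for $\vec A$, and $p\in(0,1]$. Bownik, Li, Yang and Zhou proved that the product
Hardy space $\Hp$ defined by the Lusin-area function has an atomic decomposition,
that its norm is equivalent to a finite atomic norm on a dense subspace, and that
sublinear operators which are uniformly bounded on atoms extend to $\Hp$.
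This paper gives short proofs of all three results. A median argument yields
Journ\'e's covering lemma in both directions at once, a single application of
Taylor's formula yields all the kernel estimates, and duality gives the size of
the atoms. The extra vanishing moments previously required for the finite atomic
decomposition turn out to be unnecessary.
\end{minipage}
\end{center}

\section{Introduction}

Hardy spaces on product domains go back to Gundy and Stein \cite{gs}. Chang and
Fefferman \cite{cf80,cf82} found their atomic decomposition, in which an atom
lives on an arbitrary open set and is a sum of particles attached to dyadic
rectangles. Maximal rectangles can overlap heavily, so estimates for such atoms
rely on the covering lemma of Journ\'e \cite{j}; see also Pipher \cite{p}.
This method is due to Fefferman \cite{f86}, who also treated weights \cite{f88}.
In another direction, Bownik \cite{b03} developed Hardy spaces for expansive
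dilations. Bownik, Li, Yang and Zhou brought the two theories together and proved
the atomic decomposition of weighted anisotropic product Hardy spaces
\cite[Theorem 4.1]{blyz}.

An operator that is uniformly bounded on atoms need not be bounded on the Hardy
space \cite{b05}. Meda, Sj\"ogren and Vallarino \cite{msv} dealt with this by
comparing finite and infinite atomic norms; see \cite{cyz} for a criterion on the
classical product spaces. The corresponding weighted anisotropic results are
\cite[Theorems 5.1 and 6.1]{blyz}.

The proofs in \cite{blyz} are long. The construction of atoms rests on an almost
orthogonality estimate with four cases. The converse uses Journ\'e's lemma in one
direction after the other, iterated enlargements of the open set, and four regions
for each rectangle. Among later works, \cite{lby} continues the anisotropic theory
and \cite{dhlw,wu} treat isotropic weighted spaces. The papers \cite{hlpw,hyz}
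treat unweighted spaces of homogeneous type for $p$ near $1$, again by means of
the one-directional covering lemma.

In this paper, we give short proofs of Theorems 4.1, 5.1 and 6.1 of \cite{blyz},
which keep their numbers below. All weights, dilations and admissible triplets
are covered, and Theorem \ref{t5} is obtained without the additional moment
conditions (5.1) and (5.2) of \cite{blyz}. One definition in \cite{blyz} has to
be read with care; see Remark \ref{r4}. The paper is arranged as follows.

In Section \ref{s2}, we fix notation and state the results that we quote:
Christ's dyadic cubes, which enter the definition of an atom, and two classical
facts on one-parameter weights.

In Section \ref{s3}, we estimate the area function and the nontangential maximal
function together. Each is the norm of a convolution with a vector-valued kernel,
a classical viewpoint also taken in \cite{blyz}. The kernel is homogeneous, so
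Taylor's formula on one fixed annulus gives all the decay that is needed. The
product estimates follow by iteration.

In Section \ref{s4}, we prove the atomic decomposition. The main new point is the
proof of the covering lemma (Lemma \ref{cover}). We attach one rectangle $W(x)$ to
each point $x$, and show that each rectangle $R$ lies in $W(x)$ for at least half
of its points. The lemma then reduces to counting. Versions of Journ\'e's lemma
that enlarge both sides at once are known: see Ferguson and Lacey \cite{fl} and
Cabrelli, Lacey, Molter and Pipher \cite{clmp}, who separate scales and sort the
rectangles into good and bad ones. Martikainen \cite{m} recently proved a sharp
two-depth version by probabilistic selection. We have not seen the present argument
elsewhere. To construct atoms we use the duality method of \cite{cf80}, in the
tent space form of \cite{cms}. This method is set aside in \cite{blyz}, but it
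does apply; we claim no novelty for it.

In Section \ref{s5}, we obtain the finite atomic decomposition. As in
\cite{msv,blyz}, we truncate a reproducing formula. We use a compactly supported
one in the manner of Rychkov \cite{r}, which leaves four explicit error terms.
Placing each of them on its own rectangle removes the extra moment conditions.
In Section \ref{s6}, we deduce the criterion for sublinear operators.

Finally, some conventions. We write $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$ and
$r'=r/(r-1)$. The notation $f\ls g$ means $f\le Cg$, where $C$ may depend on the
dilations, the exponents, the weight constants and the fixed test functions;
$f\sim g$ means $f\ls g\ls f$. We put $w(E)=\int_Ew$ and $\wt\vp(x)=\vp(-x)$.

\section{Preliminaries}\label{s2}

A real $n\times n$ matrix $A$ is an {\it expansive dilation} if all its eigenvalues
have modulus greater than $1$. Let $\lambda_-$ be the least of these moduli if $A$
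is diagonalizable over $\mathbb C$, and otherwise a fixed number strictly between
$1$ and the least modulus. With $b=|\det A|$ and $\zeta=\log_b\lambda_-$, we have
\begin{equation}\label{expand}
|A^{-k}x|\ls b^{-k\zeta}|x|,\qquad |A^kx|\gtrsim b^{k\zeta}|x|\qquad(k\in\Z_+),
\end{equation}
and likewise for the transpose $A^*$. Fix an open ellipsoid $B_0$, centered at $0$,
with $|B_0|=1$ and $\overline{B_0}\subset AB_0$; see \cite[Lemma 2.2]{b03}. Put
$B_k=A^kB_0$, and let $\sigma$ be the least integer with $2B_0\subset B_\sigma$.
Then $B_k+B_k\subset B_{k+\sigma}$. We write $\vp_k=b^{-k}\vp(A^{-k}\cdot)$ and
\[
\cM h(x)=\sup\Big\{\frac1{|B|}\int_B|h|:\ x\in B,\ B\text{ a translate of some }B_k\Big\}.
\]

The next lemma is Christ's theorem \cite[Theorem 11]{c}, in the normalization used
to define the atoms of \cite{blyz}.

\begin{lem}\label{cubes}
There are integers $v<0<u$ and a family of open sets $Q\subset\R^n$, called dyadic
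cubes, each with a level $\ell(Q)\in\Z$ and a point $x_Q\in Q$, such that

{\rm(i)} the cubes of each level are disjoint and cover almost all of $\R^n$;

{\rm(ii)} for each $l\le\ell(Q)$, exactly one cube of level $l$ contains $Q$;

{\rm(iii)} $x_Q+B_{v\ell(Q)-u}\subset Q\subset x+B_{v\ell(Q)+u}$ for all $x\in Q$.
\end{lem}

The level is regarded as part of the cube. An inclusion $Q\subset Q'$ between cubes
means that $Q'$ is one of the {\it ancestors} of $Q$ given by (ii).

Now let $\vec A=(A_1,A_2)$ be expansive dilations on $\R^{n_1}$ and $\R^{n_2}$, and
let $X=\R^{n_1}\times\R^{n_2}$. Objects attached to $A_i$ carry the index $i$. On
$X$, omitting the index denotes the pair. Sums, products and inequalities of pairs
are taken entrywise, and an integer $N$ is identified with $(N,N)$. For $k\in\Z^2$
we set
\[
b^k=b_1^{k_1}b_2^{k_2},\qquad A^kx=(A_1^{k_1}x_1,A_2^{k_2}x_2),\qquad
B_k=B^{(1)}_{k_1}\times B^{(2)}_{k_2}.
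\]
The formulas for $\vp_k$ and $\cM$ then make sense on $X$, where $\cM$ is the strong
maximal operator. In both settings, splitting into dilates of $B_k$ and using
\eqref{expand} gives, for large $N$,
\begin{equation}\label{major}
b^{-k}\int\big(1+|A^{-k}(y-z)|\big)^{-N}|h(z)|\,dz\ls\cM h(x)\qquad(y\in x+B_k).
\end{equation}

A {\it dyadic rectangle} is a product $R=R_1\times R_2$ of dyadic cubes. Put
\[
L(R)=v(\ell(R)-1)+u+3\sigma,\qquad R^{[j]}=x_R+B_{L(R)+j}\quad(j\in\Z_+^2),
\qquad R''=R^{[0]}.
\]
A {\it tile} is a pair $(R,k)$ with $k\in\Z^2$ and
$v\ell(R)+u\le k<v(\ell(R)-1)+u$. For fixed $k$, the rectangles occurring in tiles
$(R,k)$ are exactly those of one level, so they partition $X$ up to a null set.
By Lemma \ref{cubes}(iii), every tile satisfies
\begin{equation}\label{tile}
|R|\sim b^k,\qquad R\subset x+B_k\ \ (x\in R),\qquad
\overline{R+B_k}\subset P''\ \ (P\supset R\text{ dyadic}).
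\end{equation}

\begin{defn}
Let $r\in(1,\infty)$. A weight $\omega$ on $\R^n$ is in $\cA_r(A)$ if
\[
\sup_B\Big(\frac1{|B|}\int_B\omega\Big)\Big(\frac1{|B|}\int_B\omega^{1-r'}\Big)^{r-1}<\infty,
\]
where $B$ ranges over the translates of all $B_k$. A weight $w$ on $X$ is in
$\cA_r(\vec A)$ if almost all its slices $w(\cdot,x_2)$ and $w(x_1,\cdot)$ are in
$\cA_r(A_1)$ and $\cA_r(A_2)$, with uniformly bounded constants. Put
$\cA_\infty(\vec A)=\bigcup_r\cA_r(\vec A)$ and
$q_w=\inf\{r>1:w\in\cA_r(\vec A)\}$.
\end{defn}

These classes increase with $r$, and $w\in\cA_r$ implies $w^{1-r'}\in\cA_{r'}$.
For the following classical facts, see \cite{aj}, \cite[Theorem 2.5]{bh} and
\cite[Chapter I]{st}.

\begin{prop}\label{classical}
Let $r,\varrho\in(1,\infty)$ and $\omega\in\cA_r(A)$. Then

{\rm(i)} $\big\|\{\sum_k(\cM h_k)^\varrho\}^{1/\varrho}\big\|_{L^r_\omega}\ls
\big\|\{\sum_k|h_k|^\varrho\}^{1/\varrho}\big\|_{L^r_\omega}$;

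{\rm(ii)} $\omega\in\cA_{r-\epsilon}(A)$ for some $\epsilon>0$.

\noindent The constants and $\epsilon$ depend on $\omega$ only through a bound for
its $\cA_r$ constant.
\end{prop}

Applying (i) in each variable shows that (i) also holds on $X$ for
$w\in\cA_r(\vec A)$. Testing it on $\chi_E$ gives
\begin{equation}\label{doubling}
w(B)\ls(|B|/|E|)^r\,w(E)\qquad(E\subset B=x+B_k).
\end{equation}
We use the following consequences of \eqref{doubling} freely. First,
$w(R^{[j]})\ls b^{jr}w(R)$, and $1/w(x+B_0)$ grows at most polynomially in $x$.
Second, $\cS\subset L^{r'}_{w^{1-r'}}$, so $L^r_w$ embeds continuously in $\cS'$.
Third, $w(x+B_k)\to\infty$ when one entry of $k$ tends to $\infty$ and the other is
fixed. Otherwise the differences of consecutive sets would have $w$-measure tending
to $0$, contrary to \eqref{doubling}. Hence, if $w(\Om)<\infty$, every dyadic
rectangle in $\Om$ lies in a maximal one. We denote the family of maximal dyadic
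rectangles in $\Om$ by $m(\Om)$.

A compactly supported $a\in L^1(X)$ has {\it vanishing moments of order}
$s\in\Z_+^2$ if, for $i=1,2$ and $|\alpha|\le s_i$, we have
$\int a(x)x_i^\alpha\,dx_i=0$ for almost every value of the other variable.

\section{Weighted anisotropic Littlewood--Paley estimates}\label{s3}

We treat the area function and the maximal function in one notation.

\begin{defn}
A {\it product test function} is $\vp=\vp^{(1)}\otimes\vp^{(2)}$ with
$\vp^{(i)}\in\cS(\R^{n_i})$. It is {\it cancellative} if both factors have
integral $0$. For $f\in\cS'(X)$ and $t\in\{2,\infty\}$, put
\[
S^t_\vp f(x)=\big\|\vp_k*f(x+A^ky)\big\|_{L^t(\Z^2\times B_0)},
\]
the norm being taken in $(k,y)$. When $t=2$, we always assume that $\vp$ is
cancellative and write $S_\vp=S^2_\vp$. Thus
\[
S_\vp f(x)=\Big\{\sum_{k\in\Z^2}b^{-k}\int_{x+B_k}|\vp_k*f|^2\Big\}^{1/2},\qquad
S^\infty_\vp f(x)=\sup_{k\in\Z^2}\ \sup_{x+B_k}|\vp_k*f|.
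\]
\end{defn}

In one parameter, the {\it shells} around $x_0+B_l$ are $V_0=x_0+B_l$ and
$V_j=x_0+(B_{l+j}\setminus B_{l+j-1})$, $j\in\N$. For a dyadic rectangle $R$ and
$j\in\Z^2_+$, let $V_j(R)$ be the product of the $j_1$th and $j_2$th shells around
the two sides of $R''$. These sets partition $X$, and $V_j(R)\subset R^{[j]}$.

\begin{thm}\label{t3}
Let $r\in(1,\infty)$, $w\in\cA_r(\vec A)$ and $t\in\{2,\infty\}$. Then
$S^t_\vp$ is bounded on $L^r_w$. If $a\in L^r_w$ is supported in $R''$ and has
vanishing moments of order $s$, then
\begin{equation}\label{decay}
\|\chi_{V_j(R)}S^t_\vp a\|_{L^r_w}\ls b^{-j(s+1)\zeta}\|a\|_{L^r_w}\qquad(j\in\Z^2_+).
\end{equation}
For $t=\infty$, the constants are bounded by a product of fixed Schwartz seminorms
of $\vp^{(1)}$ and $\vp^{(2)}$.
\end{thm}

The proof uses two one-parameter lemmas. The first is the well-known weighted
Calder\'on--Zygmund theorem (see \cite{l} for a sharp form). We include a proof,
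along familiar lines, to keep the paper self-contained.

\begin{lem}\label{cz}
Let $H_1,H_2$ be separable Hilbert spaces, and let
$T:L^2(\R^n;H_1)\to L^2(\R^n;H_2)$ be bounded. Suppose that
$Th(x)=\int K(x-z)h(z)\,dz$ off the support of each bounded, compactly supported $h$,
where $K$ is operator-valued, continuous away from $0$, and
\begin{equation}\label{holder}
\|K(x-z)-K(x)\|\ls b^{-m-j\zeta}\qquad
(x\in B_m\setminus B_{m-1},\ z\in B_{m-j},\ j>\sigma).
\end{equation}
Then $\|Th\|_{L^r_\omega}\ls\|h\|_{L^r_\omega}$ for all such $h$, all
$r\in(1,\infty)$ and all $\omega\in\cA_r(A)$.
\end{lem}

\begin{proof}
Suppose first that $\tau\in(1,2]$ and that $T$ is bounded on $L^{\tau'}$. For
$g\ge0$, put $\cM_\tau g=[\cM(g^\tau)]^{1/\tau}$. If $Q$ is a dyadic cube,
$|a|\le\chi_Q$ and $\int a=0$, then
\begin{equation}\label{czatom}
\int|Ta|\,g\ls\int_Q\cM_\tau g.
\end{equation}
Indeed, take the shells around $x_Q+B_{v\ell(Q)+u}$. On those with $j\le\sigma$,
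use H\"older's inequality and the $L^{\tau'}$ bound. For $j>\sigma$, \eqref{holder}
gives $|Ta|\ls b^{-j(1+\zeta)}$ on $V_j$, while $\int_{V_j}g\ls b^j|Q|\inf_Q\cM g$.

For $j\in\Z$, let $O_j$ be the union of the maximal dyadic cubes on which the mean
of $|h|$ exceeds $2^j$. Let $h^j$ be $h$ with its values on each of these cubes
replaced by their mean. Then $|h^j|\ls2^j$, $h^j=h$ for large $j$, and
$\|h^j\|_{L^2}^2\ls2^j\|h\|_{L^1}\to0$ as $j\to-\infty$. Also, $h^{j+1}-h^j$
vanishes off $O_j$ and has mean $0$ on each of its maximal cubes. Summing
\eqref{czatom} over these cubes and over $j$, we obtain
\[
\int|Th|\,g\ls\sum_j2^j\int_{O_j}\cM_\tau g\ls\int\cM(|h|)\,\cM_\tau g.
\]
By H\"older's inequality and Proposition \ref{classical}(i), this proves the
conclusion whenever $\tau<r'$ and $\omega^{1-r'}\in\cA_{r'/\tau}(A)$.

Taking $\tau=2$ and $\omega=1$ shows that $T$ is bounded on $L^r$ for $1<r<2$. The
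adjoint of $T$ satisfies the same hypotheses, so $T$ is bounded on $L^{\tau'}$ for
every $\tau\in(1,2]$. For general $r$ and $\omega$, it remains to choose $\tau$
near $1$ by Proposition \ref{classical}(ii).
\end{proof}

Let $\vp\in\cS(\R^n)$ and $t\in\{2,\infty\}$, with $\int\vp=0$ if $t=2$. Consider
measurable functions $h(x,e)$ of $x\in\R^n$ and of a parameter $e$ in a measure
space $Y$. We need only the cases where $Y$ is a point or
$Y=\Z\times B_0^{(2)}$. Write $|h|(x)=\|h(x,\cdot)\|_{L^t(Y)}$ and
$\|h\|_{L^r_\omega}=\|\,|h|\,\|_{L^r_\omega}$. Define
\[
\cT h(x,k,y,e)=[\vp_k*h(\cdot,e)](x+A^ky),
\]
a function whose parameter lies in $\Z\times B_0\times Y$.

\begin{lem}\label{onepar}
Let $r\in(1,\infty)$ and $\omega\in\cA_r(A)$. Then
$\|\cT h\|_{L^r_\omega}\ls\|h\|_{L^r_\omega}$. If $h$ vanishes for
$x\notin x_0+B_l$ and $\int h(x,\cdot)x^\alpha\,dx=0$ for $|\alpha|\le s$, then the
shells around $x_0+B_l$ satisfy
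\[
\|\chi_{V_j}\cT h\|_{L^r_\omega}\ls b^{-j(s+1)\zeta}\|h\|_{L^r_\omega}.
\]
\end{lem}

\begin{proof}
{\bf Step 1. The kernel.} The kernel of $\cT$ is
$K(x)=(\vp_k(x+A^ky))_{(k,y)\in\Z\times B_0}$. It is homogeneous: $K(Ax)$ equals
$b^{-1}K(x)$ up to a shift of the index $k$. For $x$ in a compact set not
containing $0$, $y\in B_0$ and any $\alpha$, we have
\[
|(\partial^\alpha\vp_k)(x+A^ky)|\ls b^{-|k|}.
\]
This is clear for $k\ge0$. For $k<0$, the normalization and the chain rule cost at
most $C^{|k|}$, whereas $1+|A^{-k}x+y|\gtrsim b^{|k|\zeta}$ and the derivatives of
$\vp$ decay faster than any power.

Let $P_x$ be the Taylor polynomial of degree $s$ of $z\mapsto K(x-z)$ at $0$. Then
\begin{equation}\label{taylor}
\|K(x-z)-P_x(z)\|_{L^t(\Z\times B_0)}\ls b^{-m-j(s+1)\zeta}\qquad
(x\in B_m\setminus B_{m-1},\ z\in B_{m-j},\ j>\sigma).
\end{equation}
By homogeneity, we may assume $m=0$. Then $z\in\frac12B_{-1}$, so the segment from
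$x$ to $x-z$ lies in $2B_0\setminus\frac12B_{-1}$. Since $|z|\ls b^{-j\zeta}$,
Taylor's formula gives \eqref{taylor}.

{\bf Step 2. Boundedness.} For $t=\infty$, \eqref{major} gives $|\cT h|\ls\cM|h|$.
For $t=2$, the function $\sum_k|\wh\vp((A^*)^k\xi)|^2$ is invariant under $A^*$.
It is bounded, by \eqref{expand} and $|\wh\vp(\xi)|\ls\min\{|\xi|,|\xi|^{-1}\}$.
Hence $\cT$ is bounded on $L^2$ by Plancherel's theorem. Since \eqref{taylor} with
$s=0$ is \eqref{holder}, Lemma \ref{cz} applies. Truncation and Fatou's lemma extend
the bound to all $h$.

{\bf Step 3. Decay.} Assume $x_0=0$. The case $j\le\sigma$ follows from Step 2.
For $j>\sigma$ and $x\in V_j$, the moment condition allows us to subtract $P_x$
from the kernel. By \eqref{taylor} and Minkowski's inequality,
\[
|\cT h|(x)\ls b^{-j(s+1)\zeta}\,b^{-l-j}\int_{B_l}|h|\le b^{-j(s+1)\zeta}\cM|h|(x).
\]
Proposition \ref{classical}(i) finishes the proof.
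\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\cT_i$ be the operator above for $\vp^{(i)}$, acting in $x_i$. Then
$S^t_\vp f=|\cT_1\cT_2f|$. Apply Lemma \ref{onepar} in $x_1$ with the weight
$w(\cdot,x_2)$, integrate in $x_2$, use Fubini's theorem, and apply the lemma in
$x_2$ with the weight $w(x_1,\cdot)$. This gives the boundedness. The same
iteration gives \eqref{decay}, because $\cT_2a$ has the support and the vanishing
moments of $a$ in the variable $x_1$. For $t=\infty$, only finitely many seminorms
of each $\vp^{(i)}$ have been used.
\end{proof}

We also need a discrete area function. For a sequence $F=(F_k)_{k\in\Z^2}$ of
locally square integrable functions on $X$ and each tile $(R,k)$, put
\[
c_{R,k}(F)=\Big(\frac1{|R|}\int_R|F_k|^2\Big)^{1/2},\qquad
G(F)=\Big\{\sum_{(R,k)}c_{R,k}(F)^2\chi_R\Big\}^{1/2}.
\]
By \eqref{tile},
\begin{equation}\label{GS}
G\big((\vp_k*f)_k\big)\ls S_\vp f.
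\end{equation}
The next estimate uses a standard device of Frazier and Jawerth \cite{fj}.

\begin{prop}\label{conv}
If $p\in(0,1]$, $w\in\cA_\infty(\vec A)$ and $\eta\in\cS(X)$, then
$\|G((\eta_k*F_k)_k)\|_{L^p_w}\ls\|G(F)\|_{L^p_w}$.
\end{prop}

\begin{proof}
Choose $r>1$ with $w\in\cA_r(\vec A)$, and put $\tau=p/r<1$. For fixed $k$, let
$h_k=\sum_Rc_{R,k}(F)^\tau\chi_R$. If $y\in x+B_k$, then \eqref{tile} and the decay
of $\eta$ give
\[
|\eta_k*F_k(y)|\ls\sum_Rc_{R,k}(F)\inf_{z\in R}\big(1+|A^{-k}(x-z)|\big)^{-N/\tau}.
\]
Raise this to the power $\tau$, use $(\sum t_R)^\tau\le\sum t_R^\tau$, and bound
each infimum by the mean over $R$. By \eqref{major}, we obtain
$|\eta_k*F_k(y)|^\tau\ls\cM h_k(x)$. Therefore
$G((\eta_k*F_k)_k)^2\ls\sum_k(\cM h_k)^{2/\tau}$. Since
$\sum_kh_k^{2/\tau}=G(F)^2$, Proposition \ref{classical}(i) on $L^r_w$ with
$\varrho=2/\tau$ completes the proof.
\end{proof}

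\section{Weighted anisotropic product Hardy spaces}\label{s4}

From now on, $p\in(0,1]$ and $w\in\cA_\infty(\vec A)$. Fix a product test function
$\psi$ such that, for $i=1,2$, $\wh{\psi^{(i)}}\in C_c^\infty(\R^{n_i}\setminus\{0\})$
and, for each $\xi\ne0$, some $\wh{\psi^{(i)}}((A_i^*)^k\xi)$ is nonzero. Every
$\psi$ allowed in \cite{blyz} has these properties.

\begin{defn}
A distribution $f\in\cS'(X)$ {\it vanishes weakly at infinity} if, for every
product test function $\vp$, we have $\vp_k*f\to0$ in $\cS'(X)$ whenever one entry
of $k$ tends to $\infty$ and the other is fixed. The space $\Hp=\Hp(X;\vec A)$
consists of all such $f$ with $\|f\|_{\Hp}=\|S_\psi f\|_{L^p_w}<\infty$.
\end{defn}

\begin{rem}\label{r4}
In \cite{blyz}, the limit is written ``$k_1,k_2\to\infty$''. This must include the
limits in one entry. Otherwise $f=g\otimes1$, with $0\ne g\in\cS(\R^{n_1})$, would
belong to $\Hp$ and have norm $0$, although Corollary \ref{easy} shows that it is
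not a sum of atoms. Requiring the joint limit as well does not change $\Hp$, by
Theorem \ref{t4} and the same corollary.
\end{rem}

As in \cite{blyz}, fix an integer $c_0>2$ with $b^{-c_0u}\le b^{-2u}/2$, and put
$\wt\Om=\{\cM\chi_\Om>b^{-c_0u}\}$. Then $w(\wt\Om)\ls w(\Om)$.

\begin{defn}\label{atom}
The triplet $(p,q,s)$ is {\it admissible} if $q\in[2,\infty)$, $q>q_w$ and
$s_i\ge\lfloor(q_w/p-1)/\zeta_i\rfloor$ for $i=1,2$. A function $a$ is an {\it atom}
associated with an open set $\Om$ of finite $w$-measure if

(I) $a=\sum_{R\in m(\wt\Om)}a_R$ in $\cS'(X)$, where each {\it particle} $a_R$ is
supported in $R''$ and has vanishing moments of order $s$;

(II) both $\|a\|^q_{L^q_w}$ and $\sum_R\|a_R\|^q_{L^q_w}$ are at most
$w(\Om)^{1-q/p}$.

\noindent The space $\Ha$ consists of all sums $f=\sum_j\lambda_ja_j$, convergent in
$\cS'(X)$, with atoms $a_j$ and $\sum_j|\lambda_j|^p<\infty$. Its quasi-norm is the
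infimum of $(\sum_j|\lambda_j|^p)^{1/p}$ over these representations.
\end{defn}

We can now state the main theorem.

\begin{thm}\label{t4}
For every admissible triplet, $\Hp=\Ha$ with equivalent quasi-norms. In particular,
$\Hp$ does not depend on $\psi$.
\end{thm}

The inclusion $\Ha\subset\Hp$ follows from Lemma \ref{cover} and Proposition
\ref{atombound}. The other inclusion follows from Proposition \ref{synth} and a
reproducing formula. Admissibility gives $(s_i+1)\zeta_i>q_w/p-1$, so we may fix
$r\in(q_w,q]$ such that
\begin{equation}\label{delta}
\delta=\max_{i=1,2}\,b_i^{\,r/p-1-(s_i+1)\zeta_i}<1.
\end{equation}

\begin{lem}\label{cover}
Let $\Om$ be open with $w(\Om)<\infty$, and let $\Om^*=\{\cM\chi_\Om>c_1\}$, where
$c_1=b^{v-2u-3\sigma}/4$. For $N\in\Z_+$, put
$m_N(\Om)=\{R\in m(\Om):R^{[N]}\not\subset\Om^*\}$. Then
\[
\sum_{R\in m_N(\Om)}w(R)\ls N\,w(\Om).
\]
\end{lem}

\begin{proof}
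It suffices to sum over a finite family $\cU\subset m_N(\Om)$. Let $U$ be its union,
and call a dyadic rectangle $W$ {\it heavy} if $|W\cap U|\ge|W|/2$. For $x\in U$,
let $Q(x)$ be the largest first side of a member of $\cU$ containing $x$. Thus
$Q(x)\times\{x_2\}\subset U$. Let $P(x)$ be the largest dyadic cube containing
$x_2$ for which $W(x)=Q(x)\times P(x)$ is heavy. It exists because the members of
$\cU$ are heavy and $|U|<\infty$. For $R\in\cU$, put
\[
E_R=\{x\in R:\ R\subset W(x)\}.
\]

{\bf Step 1. We have $|E_R|\ge|R|/2$.} Fix $x_1\in R_1$. As $x_2$ ranges over $R_2$,
the cube $Q(x_1,x_2)$ takes finitely many values, all of them ancestors of $R_1$.
Let $\wh Q$ be a median value, so that each of the inclusions
\[
Q(x_1,x_2)\supset\wh Q,\qquad Q(x_1,x_2)\subset\wh Q
\]
holds on at least half of $R_2$. The first shows that $Q\times R_2$ is heavy for
every cube $Q\subset\wh Q$. Hence, wherever the second holds, $Q(x)\times R_2$ is
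heavy. There $P(x)\supset R_2$, and so $x\in E_R$. Now integrate in $x_1$.

{\bf Step 2. Each point lies in at most $2N$ of the sets $E_R$.} Let $x\in E_R$ and
$W=W(x)$. By Lemma \ref{cubes}(iii), the set $x_R+B_{L(W)}$ contains $W$ and has
measure at most $|W|/(4c_1)$. Since $W$ is heavy, this set lies in $\Om^*$. It
therefore does not contain $R^{[N]}$, which forces
\[
0\le\ell(R_i)-\ell(W_i)<N\qquad\text{for }i=1\text{ or }i=2.
\]
Given $x$, this leaves $2N$ choices for the pair $(i,\ell(R_i))$. Each choice
determines $R$: two rectangles through $x$ with a common side are nested, and the
members of $\cU$ are maximal.

By \eqref{doubling} and the two steps,
$\sum_{R\in\cU}w(R)\ls\sum_{R\in\cU}w(E_R)\le2Nw(\Om)$.
\end{proof}

\begin{prop}\label{atombound}
For $t\in\{2,\infty\}$ and every atom $a$, we have $\|S^t_\vp a\|_{L^p_w}\ls1$.
For $t=\infty$, the constant depends on $\vp$ as in Theorem \ref{t3}.
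\end{prop}

\begin{proof}
Let $a$ be associated with $\Om$, and let $\Om^\sharp=(\wt\Om)^*$. Then
$w(\Om^\sharp)\ls w(\Om)$, so H\"older's inequality and Theorem \ref{t3} give
\[
\int_{\Om^\sharp}(S^t_\vp a)^pw\ls w(\Om)^{1-p/q}\|a\|^p_{L^q_w}\le1.
\]
For a particle, put $|j|=j_1+j_2$. H\"older's inequality, \eqref{decay} and
\eqref{delta} give
\begin{align*}
\int_{V_j(R)}(S^t_\vp a_R)^pw
&\ls[b^{jr}w(R)]^{1-p/r}\,b^{-j(s+1)\zeta p}\,\|a_R\|^p_{L^r_w}\\
&\ls\delta^{p|j|}\,w(R)^{1-p/q}\|a_R\|^p_{L^q_w}.
\end{align*}
If $V_j(R)\not\subset\Om^\sharp$, then $R\in m_{|j|}(\wt\Om)$. Since
$(S^t_\vp a)^p\le\sum_R(S^t_\vp a_R)^p$, H\"older's inequality for sums,
Lemma \ref{cover} and (II) yield
\begin{align*}
\int_{X\setminus\Om^\sharp}(S^t_\vp a)^pw
&\ls\sum_{j\in\Z^2_+}\delta^{p|j|}
\Big\{\sum_{R\in m_{|j|}(\wt\Om)}w(R)\Big\}^{1-p/q}
\Big\{\sum_R\|a_R\|^q_{L^q_w}\Big\}^{p/q}\\
&\ls\sum_{j\in\Z_+^2}\delta^{p|j|}|j|^{1-p/q}\ls1.\qedhere
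\end{align*}
\end{proof}

\begin{cor}\label{easy}
{\rm(i)} For each $g\in\cS(X)$, the numbers $\langle a,g\rangle$ are bounded
uniformly over all atoms $a$.

{\rm(ii)} If $f\in\Ha$ and $\vp$ is a product test function, then $\vp_k*f\to0$ in
$\cS'(X)$ as $k_1+k_2\to\infty$ with $k$ bounded below. If $\vp$ is cancellative,
then $\|S_\vp f\|_{L^p_w}\ls\|f\|_{\Ha}$.
\end{cor}

\begin{proof}
Since $|\vp_k*a(x)|\le S^\infty_\vp a$ on $x+B_k$, Proposition \ref{atombound} gives
\begin{equation}\label{point}
|\vp_k*a(x)|\ls w(x+B_k)^{-1/p}.
\end{equation}
Taking $k=0$ and $x=0$ bounds $|\langle a,g_1\otimes g_2\rangle|$ by a product of
fixed seminorms of $g_1$ and $g_2$. A general $g\in\cS(X)$ is a series of tensor
products of Hermite functions with rapidly decreasing coefficients, and each
seminorm of the Hermite functions grows polynomially in the index. This proves (i).

If $f=\sum_j\lambda_ja_j$, then $\vp_k*f=\sum_j\lambda_j\vp_k*a_j$ pointwise. Thus
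\eqref{point} holds for $f$, with the extra factor $\sum_j|\lambda_j|$. Its right
side tends to $0$ and is dominated by a fixed polynomial in $x$, which proves the
first part of (ii). The second follows from
$(S_\vp f)^p\le\sum_j|\lambda_j|^p(S_\vp a_j)^p$.
\end{proof}

We turn to the construction of atoms.

\begin{prop}\label{synth}
Let $\theta=\theta^{(1)}\otimes\theta^{(2)}\in C_c^\infty(B_0)$ have vanishing
moments of order $s$, and let $G(F)\in L^p_w$. Then
\[
\langle\Pi F,g\rangle=\sum_{k\in\Z^2}\int F_k\,(\wt\theta_k*g),\qquad g\in\cS(X),
\]
converges absolutely and defines $\Pi F\in\Ha$, with
$\|\Pi F\|_{\Ha}\ls\|G(F)\|_{L^p_w}$.
\end{prop}

\begin{proof}
Write $c_{R,k}=c_{R,k}(F)$ and $e_{R,k}=\theta_k*(F_k\chi_R)$, and discard the tiles
with $c_{R,k}=0$. Each $e_{R,k}$ is smooth and has vanishing moments of order $s$.
By \eqref{tile}, it is supported in $P''$ for every dyadic $P\supset R$.

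{\bf Step 1. Sort the tiles.} The sets $\Om_j=\{G(F)>2^j\}$, $j\in\Z$, are open,
because $G(F)$ is lower semicontinuous. For each tile, $G(F)\ge c_{R,k}>0$ on $R$
and $G(F)<\infty$ almost everywhere. So there is exactly one $j$ with
\[
|R\cap\Om_j|>|R|/2\ge|R\cap\Om_{j+1}|.
\]
Let $\Gamma_j$ be the set of tiles with this value of $j$. For such a tile,
Lemma \ref{cubes}(iii) gives $\cM\chi_{\Om_j}>b^{-2u}/2$ on $R$, so
$R\subset\wt\Om_j$. Hence, for $\Gamma\subset\Gamma_j$,
\begin{equation}\label{GG}
G_\Gamma:=\Big\{\sum_{(R,k)\in\Gamma}c_{R,k}^2\chi_{R\setminus\Om_{j+1}}\Big\}^{1/2}
\le2^{j+1}\chi_{\wt\Om_j}.
\end{equation}

{\bf Step 2. Estimate by duality.} Let $\Gamma\subset\Gamma_j$ be finite, let $g$
have norm $1$ in $L^{q'}_{w^{1-q'}}$, and put
$d_{R,k}=c_{R,k}((\wt\theta_k*g)_k)$. By the Cauchy--Schwarz inequality,
\eqref{GS} and Theorem \ref{t3},
\begin{align*}
\Big|\int g\sum_\Gamma e_{R,k}\Big|
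&\le\sum_\Gamma|R|\,c_{R,k}d_{R,k}
\le2\int\sum_\Gamma c_{R,k}d_{R,k}\chi_{R\setminus\Om_{j+1}}\\
&\ls\int G_\Gamma\,S_{\wt\theta}g\ls\|G_\Gamma\|_{L^q_w}.
\end{align*}
Therefore
\begin{equation}\label{size}
\Big\|\sum_\Gamma e_{R,k}\Big\|_{L^q_w}\ls\|G_\Gamma\|_{L^q_w}.
\end{equation}
By \eqref{GG} and dominated convergence, $\sum_{\Gamma_j}e_{R,k}$ converges
unconditionally in $L^q_w$, and \eqref{size} holds for every $\Gamma\subset\Gamma_j$.

{\bf Step 3. Form the atoms.} Omit those $j$ for which $\Gamma_j$ is empty.
Partition $\Gamma_j$ into sets $\Gamma_{j,P}$, $P\in m(\wt\Om_j)$, such that
$R\subset P$ for $(R,k)\in\Gamma_{j,P}$. With a large constant $C_1$, put
\[
\lambda_j=C_12^jw(\Om_j)^{1/p},\qquad
a_{j,P}=\lambda_j^{-1}\sum_{\Gamma_{j,P}}e_{R,k},\qquad a_j=\sum_Pa_{j,P}.
\]
The series for $a_{j,P}$ converges in $L^q_w(P'')$, hence in $L^1(P'')$, so (I)
holds. Since $q\ge2$, we have $\sum_PG_{\Gamma_{j,P}}^q\le G_{\Gamma_j}^q$. Thus
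\eqref{size} and \eqref{GG} give
\[
\|a_j\|^q_{L^q_w}+\sum_P\|a_{j,P}\|^q_{L^q_w}
\ls\lambda_j^{-q}2^{jq}w(\wt\Om_j)\ls C_1^{-q}w(\Om_j)^{1-q/p}.
\]
So $a_j$ is an atom when $C_1$ is large. Moreover,
$\sum_j\lambda_j^p\ls\|G(F)\|^p_{L^p_w}$.

{\bf Step 4. Convergence.} Fix $g\in\cS(X)$. Multiply each $F_k$ by a unimodular
function so that $F_k\,(\wt\theta_k*g)$ becomes nonnegative. This changes neither
$\Gamma_j$ nor $\lambda_j$, and it produces new atoms $a_j'$. By
Corollary \ref{easy}(i),
\[
\sum_k\int|F_k|\,|\wt\theta_k*g|=\sum_j\lambda_j\langle a'_j,g\rangle<\infty.
\]
We may therefore regroup the original series, obtaining
$\langle\Pi F,g\rangle=\sum_j\lambda_j\langle a_j,g\rangle$. By the
Banach--Steinhaus theorem, $\Pi F\in\cS'(X)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Corollary \ref{easy}(ii) gives $\Ha\subset\Hp$ with the norm estimate.

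For the converse, we first work in one factor and omit the index $i$. Let
$\theta=\Delta^M\beta$, where $\Delta$ is the Laplacian, $2M>s$, and
$\beta\in C_c^\infty(B_0)$ is nonnegative with integral $1$. If the support of
$\beta$ is small, then $\wh\theta$ has no zero on the support of $\wh\psi$. Define
$\eta$ and $\Phi$ by $\wh\eta(0)=0$, $\wh\Phi(0)=1$ and, for $\xi\ne0$,
\[
\wh\eta(\xi)=\frac{\overline{\wh\psi(\xi)}}
{\wh\theta(\xi)\sum_{k\in\Z}|\wh\psi((A^*)^k\xi)|^2},\qquad
\wh\Phi(\xi)=\sum_{k\ge0}(\wh\theta\,\wh\eta\,\wh\psi)((A^*)^k\xi),
\]
where $\wh\eta=0$ off the support of $\wh\psi$. These sums are locally finite away
from $0$. The last one, if extended over all $k\in\Z$, equals $1$. Hence, by
\eqref{expand}, $\wh\Phi$ equals $1$ near $0$ and has compact support. Thus
$\eta,\Phi\in\cS$, $\int\Phi=1$ and $\theta*\eta*\psi=\Phi-\Phi_1$.

Now let $\theta,\eta,\Phi$ denote the tensor products of these functions. Given
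$f\in\Hp$, put $F_k=\eta_k*\psi_k*f$. By Proposition \ref{conv} and \eqref{GS},
\begin{equation}\label{GF}
\|G(F)\|_{L^p_w}\ls\|f\|_{\Hp}.
\end{equation}
The partial sums of $\Pi F$ telescope:
\[
\sum_{k_1=-N}^{N_1-1}\ \sum_{k_2=-N}^{N_2-1}\theta_k*F_k=
\big[(\Phi^{(1)}_{-N}-\Phi^{(1)}_{N_1})\otimes(\Phi^{(2)}_{-N}-\Phi^{(2)}_{N_2})\big]*f.
\]
Let $N_2\to\infty$ and then $N_1\to\infty$. Since $f$ vanishes weakly at infinity,
the right side tends to $\Phi_{-N}*f$, which in turn tends to $f$ in $\cS'(X)$ as
$N\to\infty$. By the absolute convergence in Proposition \ref{synth}, the left side
tends to $\Pi F$. Hence $f=\Pi F\in\Ha$ and $\|f\|_{\Ha}\ls\|f\|_{\Hp}$.
\end{proof}

\section{Weighted finite atomic Hardy spaces}\label{s5}

The same construction gives finite decompositions.

\begin{defn}
An atom $a$ associated with $\Om$ is a {\it $*$-atom} if $a\in\cS(X)$, $\Om$ is
bounded, and only finitely many particles are nonzero. The space $\Hf$ is the linear
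span of the $*$-atoms. Its quasi-norm $\|f\|_{\rm fin}$ is the infimum of
$(\sum_j|\lambda_j|^p)^{1/p}$ over all finite representations
$f=\sum_j\lambda_ja_j$ by $*$-atoms.
\end{defn}

\begin{thm}\label{t5}
For every admissible triplet,

{\rm(i)} $\Hf$ is dense in $\Hp$;

{\rm(ii)} $\|f\|_{\rm fin}\sim\|f\|_{\Hp}$ for all $f\in\Hf$.
\end{thm}

Let $\cD$ be the space of functions in $C_c^\infty(X)$ with vanishing moments of
order $s$. Clearly $\Hf\subset\cD$, and $\|\cdot\|_{\rm fin}^p$ is subadditive.

\begin{lem}\label{fin}
{\rm(i)} If only finitely many $c_{R,k}(F)$ are nonzero in Proposition \ref{synth},
then $\Pi F\in\Hf$ and $\|\Pi F\|_{\rm fin}\ls\|G(F)\|_{L^p_w}$.

{\rm(ii)} If $g\in\cD$ is supported in $B_\nu$, $\nu\in\Z^2$, then $g\in\Hf$ and
$\|g\|_{\rm fin}\ls w(B_\nu)^{1/p}\|g\|_{L^\infty}$.
\end{lem}

\begin{proof}
In case (i), the sets $\Om_j$ in the proof of Proposition \ref{synth} are bounded,
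and only finitely many functions $e_{R,k}\in C_c^\infty(X)$ occur. So there are
finitely many $a_j$, and each is a $*$-atom.

For (ii), choose a tile $(R,\nu+\sigma)$ such that $R$ meets $B_\nu$, and take
$\Om=R$. Then $R\subset\wt\Om$, so $R\subset P$ for some $P\in m(\wt\Om)$. By
\eqref{tile} and \eqref{doubling}, $B_\nu\subset R+B_{\nu+\sigma}\subset P''$ and
$w(\Om)\sim w(B_\nu)$. Hence $g$ is $Cw(B_\nu)^{1/p}\|g\|_{L^\infty}$ times a
$*$-atom with a single particle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
For (i), write $f=\Pi F$ as in the proof of Theorem \ref{t4}. Enumerate the tiles,
and let $F^N$ be the restriction of $F$ to the first $N$ of them. Then
$\Pi F^N\in\Hf$ by Lemma \ref{fin}(i). By \eqref{GF} and dominated convergence,
\[
\|f-\Pi F^N\|_{\Hp}\ls\|G(F-F^N)\|_{L^p_w}\to0.
\]

For (ii), Theorem \ref{t4} gives $\|f\|_{\Hp}\ls\|f\|_{\rm fin}$. We prove the
reverse estimate.

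{\bf Step 1. A compactly supported reproducing formula.} In each factor, choose
$\phi\in C_c^\infty(B_{-1})$ with $\int\phi=1$ and $\int\phi(x)x^\alpha\,dx=0$ for
$1\le|\alpha|\le s$. A bump function times a suitable polynomial will do. Put
\begin{gather*}
\Phi=3\,\phi*\phi-2\,\phi*\phi*\phi,\qquad\theta=\phi-\phi_1,\\
\mu=3(\phi+\phi_1)-2(\phi*\phi+\phi*\phi_1+\phi_1*\phi_1).
\end{gather*}
Then $\theta*\mu=\Phi-\Phi_1$, $\int\Phi=1$ and $\int\mu=0$. Also,
$\theta\in C_c^\infty(B_0)$ has vanishing moments of order $s$. Again, let the same
letters denote the tensor products.

{\bf Step 2. The main term.} Let $f\in\Hf$ and $N\in\N$. Put $F_k=\mu_k*f$ for
$-N\le k<N$, and $F_k=0$ otherwise. These functions have compact support, so
Lemma \ref{fin}(i) applies. With \eqref{GS}, Corollary \ref{easy}(ii) and
Theorem \ref{t4}, it gives
\begin{equation}\label{main}
\|\Pi F\|_{\rm fin}\ls\|S_\mu f\|_{L^p_w}\ls\|f\|_{\Ha}\ls\|f\|_{\Hp},
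\end{equation}
uniformly in $N$.

{\bf Step 3. The error terms.} By telescoping,
\[
f-\Pi F=(f-\Phi_{(-N,-N)}*f)+\Phi_{(N,-N)}*f+\Phi_{(-N,N)}*f-\Phi_{(N,N)}*f.
\]
All four terms belong to $\cD$. Fix $\nu$ such that $B_\nu$ contains the supports
of $f$ and $\Phi$. The first term is supported in $B_{\nu+\sigma}$ and tends to $0$
uniformly, so its quasi-norm tends to $0$ by Lemma \ref{fin}(ii).

Each other term is $\pm\Phi_k*f$ and is supported in $B_{\nu+\sigma+k^+}$, where
$k^+=\max\{k,0\}$. In a variable with $k_i=N$, the moments of $f$ allow us to
subtract from $z_i\mapsto\Phi^{(i)}_N(x_i-z_i)$ its Taylor polynomial of degree
$s_i$ at $0$. By \eqref{expand}, the remainder is
$O(b_i^{-N[1+(s_i+1)\zeta_i]})$ on the support of $f$. In a variable with $k_i=-N$,
we use that $\|\Phi^{(i)}_{-N}\|_{L^1}$ is constant. Thus, with constants depending
on $f$ but not on $N$,
\[
\|\Phi_k*f\|_{L^\infty}\le C_f\,b^{-k^+[1+(s+1)\zeta]},\qquad
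w(B_{\nu+\sigma+k^+})^{1/p}\le C_f\,b^{k^+r/p}.
\]
By Lemma \ref{fin}(ii) and \eqref{delta},
$\|\Phi_k*f\|_{\rm fin}\ls C_f^2\,\delta^N$. Hence $\|f-\Pi F\|_{\rm fin}\to0$ as
$N\to\infty$, and \eqref{main} gives $\|f\|_{\rm fin}\ls\|f\|_{\Hp}$.
\end{proof}

\section{Applications}\label{s6}

Let $\gamma\in(0,1]$. A {\it $\gamma$-quasi-Banach space} is a complete quasi-normed
space $\cB$ on which $\|\cdot\|_\cB^\gamma$ is subadditive. A map $T$ from a linear
space to $\cB$ is {\it $\cB$-sublinear} if, for all $f,g$ and all scalars
$\lambda,\lambda'$,
\[
\|T(\lambda f+\lambda'g)\|_\cB^\gamma\le
|\lambda|^\gamma\|Tf\|_\cB^\gamma+|\lambda'|^\gamma\|Tg\|_\cB^\gamma,\qquad
\|Tf-Tg\|_\cB\le\|T(f-g)\|_\cB.
\]

\begin{thm}\label{t6}
Let $(p,q,s)$ be admissible, $\gamma\in[p,1]$, and $\cB$ a $\gamma$-quasi-Banach
space. If $T:\Hf\to\cB$ is $\cB$-sublinear and uniformly bounded on $*$-atoms, then
$T$ has a unique bounded $\cB$-sublinear extension from $\Hp$ to $\cB$.
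\end{thm}

\begin{proof}
For a finite sum $f=\sum_j\lambda_ja_j$ of $*$-atoms,
\[
\|Tf\|_\cB\ls\Big(\sum_j|\lambda_j|^\gamma\Big)^{1/\gamma}
\le\Big(\sum_j|\lambda_j|^p\Big)^{1/p}.
\]
By Theorem \ref{t5}(ii), $\|Tf-Tg\|_\cB\le\|T(f-g)\|_\cB\ls\|f-g\|_{\Hp}$ on $\Hf$.
By Theorem \ref{t5}(i) and the completeness of $\cB$, the map $T$ extends
continuously to $\Hp$. The norm bound and the two defining inequalities pass to the
limit. Every bounded $\cB$-sublinear map is continuous, so the extension is unique.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{aj} K. F. Andersen and R. T. John, Weighted inequalities for vector-valued
maximal functions and singular integrals, Studia Math. 69 (1980/81), 19--31.

\bibitem{b03} M. Bownik, Anisotropic Hardy spaces and wavelets, Mem. Amer. Math.
Soc. 164 (2003), no. 781.

\bibitem{b05} M. Bownik, Boundedness of operators on Hardy spaces via atomic
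decompositions, Proc. Amer. Math. Soc. 133 (2005), 3535--3542.

\bibitem{bh} M. Bownik and K.-P. Ho, Atomic and molecular decompositions of
anisotropic Triebel--Lizorkin spaces, Trans. Amer. Math. Soc. 358 (2006), 1469--1510.

\bibitem{blyz} M. Bownik, B. Li, D. Yang and Y. Zhou, Weighted anisotropic product
Hardy spaces and boundedness of sublinear operators, Math. Nachr. 283 (2010),
392--442; arXiv:0903.3775.

\bibitem{clmp} C. Cabrelli, M. T. Lacey, U. Molter and J. C. Pipher, Variations on
the theme of Journ\'e's lemma, Houston J. Math. 32 (2006), 833--861.

\bibitem{cyz} D.-C. Chang, D. Yang and Y. Zhou, Boundedness of sublinear operators
on product Hardy spaces and its application, J. Math. Soc. Japan 62 (2010), 321--353.

\bibitem{cf80} S.-Y. A. Chang and R. Fefferman, A continuous version of duality of
$H^1$ with BMO on the bidisc, Ann. of Math. (2) 112 (1980), 179--201.

\bibitem{cf82} S.-Y. A. Chang and R. Fefferman, The Calder\'on--Zygmund
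decomposition on product domains, Amer. J. Math. 104 (1982), 455--468.

\bibitem{c} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the
Cauchy integral, Colloq. Math. 60/61 (1990), 601--628.

\bibitem{cms} R. R. Coifman, Y. Meyer and E. M. Stein, Some new function spaces and
their applications to harmonic analysis, J. Funct. Anal. 62 (1985), 304--335.

\bibitem{dhlw} Y. Ding, Y. Han, G. Lu and X. Wu, Boundedness of singular integrals
on multiparameter weighted Hardy spaces $H^p_w(\R^n\times\R^m)$, Potential Anal. 37
(2012), 31--56.

\bibitem{f86} R. Fefferman, Calder\'on--Zygmund theory for product domains: $H^p$
spaces, Proc. Nat. Acad. Sci. U.S.A. 83 (1986), 840--843.

\bibitem{f88} R. Fefferman, $A^p$ weights and singular integrals, Amer. J. Math.
110 (1988), 975--987.

\bibitem{fl} S. H. Ferguson and M. T. Lacey, A characterization of product BMO by
commutators, Acta Math. 189 (2002), 143--160.

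\bibitem{fj} M. Frazier and B. Jawerth, A discrete transform and decompositions of
distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{gs} R. F. Gundy and E. M. Stein, $H^p$ theory for the poly-disc, Proc. Nat.
Acad. Sci. U.S.A. 76 (1979), 1026--1029.

\bibitem{hlpw} Y. Han, J. Li, M. C. Pereyra and L. A. Ward, Atomic decomposition of
product Hardy spaces via wavelet bases on spaces of homogeneous type, New York J.
Math. 27 (2021), 1173--1239.

\bibitem{hyz} Z. He, D. Yang and T. Zheng, Product Hardy spaces on spaces of
homogeneous type: discrete product Calder\'on-type reproducing formula, atomic
characterization, and product Calder\'on--Zygmund operators, arXiv:2602.17031.

\bibitem{j} J.-L. Journ\'e, A covering lemma for product spaces, Proc. Amer. Math.
Soc. 96 (1986), 593--598.

\bibitem{lby} B. Li, M. Bownik and D. Yang, Littlewood--Paley characterization and
duality of weighted anisotropic product Hardy spaces, J. Funct. Anal. 266 (2014),
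2611--2661.

\bibitem{l} E. Lorist, On pointwise $\ell^r$-sparse domination in a space of
homogeneous type, J. Geom. Anal. 31 (2021), 9366--9405.

\bibitem{m} H. Martikainen, A characterization of two-depth Journ\'e packing for
bi-parameter and Zygmund rectangles, arXiv:2608.22628.

\bibitem{msv} S. Meda, P. Sj\"ogren and M. Vallarino, On the $H^1$--$L^1$
boundedness of operators, Proc. Amer. Math. Soc. 136 (2008), 2921--2931.

\bibitem{p} J. Pipher, Journ\'e's covering lemma and its extension to higher
dimensions, Duke Math. J. 53 (1986), 683--690.

\bibitem{r} V. S. Rychkov, Littlewood--Paley theory and function spaces with
$A_p^{\rm loc}$ weights, Math. Nachr. 224 (2001), 145--180.

\bibitem{st} J.-O. Str\"omberg and A. Torchinsky, Weighted Hardy Spaces, Lecture
Notes in Math. 1381, Springer, Berlin, 1989.

\bibitem{wu} X. Wu, Atomic decomposition characterizations of weighted
multiparameter Hardy spaces, Front. Math. China 7 (2012), 1195--1212.

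\end{thebibliography}

\end{document}
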